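\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\title[Determinantal representations on the bidisk]
{Stable polynomials in two variables:\\ a short proof of the determinantal representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{15A15; 47A13, 42C05}
\keywords{Determinantal representation; (semi-)stable polynomial; stability radius;
self-reversive polynomial; Bernstein--Szeg\H{o} measure.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\rp}{\overleftarrow{p}}
\newcommand{\bbm}{\begin{bmatrix}}
\newcommand{\ebm}{\end{bmatrix}}

\begin{document}

\begin{abstract}
A theorem of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman, which extends
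work of Kummert, says that a polynomial $p$ of bidegree $(n_1,n_2)$ with $p(0,0)=1$ and no
zeros in the open unit bidisk can be written as
$$p(z_1,z_2)=\det\big(I-K(z_1I_{n_1}\oplus z_2I_{n_2})\big)$$
with $K$ a contraction. We give a short self-contained proof. We split one orthogonal
complement in two ways, take for $K$ a corner of the unitary matrix that relates the two
resulting bases, and apply Cramer's rule. No factorization of matrix polynomials,
realization theory, or genericity argument is involved.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Polynomials that do not vanish on a polydisk occur throughout function theory and the theory
of multidimensional systems, and a determinantal formula is a convenient certificate of this
property. Let $\D$ denote the open unit disk and $\T$ the unit circle. Following
\cite{GKVW}, we call $p\in\C[z_1,z_2]$ \emph{semi-stable} if it does not vanish on $\D^2$, and
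\emph{stable} if it does not vanish on $\overline{\D}^2$. Its \emph{bidegree}
$\deg p=n=(n_1,n_2)$ lists its degrees in $z_1$ and $z_2$, and its \emph{reverse} is the
polynomial
$$\rp(z_1,z_2)=z_1^{n_1}z_2^{n_2}\,\overline{p(1/\bar z_1,1/\bar z_2)}.$$
We write $|n|=n_1+n_2$ and $Z_n=z_1I_{n_1}\oplus z_2I_{n_2}$.

The main result of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman
\cite[Theorem 2.1]{GKVW} is that every non-constant $p$ with $p(0,0)=1$ has a representation
\begin{equation}\label{eq:repr}
p(z_1,z_2)=\det(I_{|n|}-KZ_n),\qquad n=\deg p,
\end{equation}
in which $\|K\|$ is as small as the zeros of $p$ permit. In particular, $K$ is a contraction
when $p$ is semi-stable. Kummert \cite{Kum89,Kum02} had treated the semi-stable polynomials
that are coprime with their reverse. Our purpose is to give a simpler proof of the full
result, stated below as Theorem \ref{main}.

The earlier proofs known to us are of two kinds. Those of the first kind rest on the matrix
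Fej\'er--Riesz theorem, applied to a Schur--Cohn matrix that depends on one of the variables.
In \cite{GKVW} this is followed by an analysis of poles for generic $p$, a count of the
McMillan degree, and the existence theorem for minimal contractive realizations. In Kummert's
method, as streamlined by Knese \cite{KnK}, it is followed by two successive one-variable
realizations and a separate argument that the size is minimal. Proofs of the second kind go
through the sums of squares formula of Cole and Wermer \cite{CW}, with exactly $n_1+n_2$
squares. That formula is derived from orthogonality relations between spaces of polynomials
for the weight $|p|^{-2}$ \cite{GW,Kn08,Kn10,GIK}, or from the structure of the model space of
$\rp/p$ \cite{BSV,BK}. It is then converted into a realization of $\rp/p$, and this into
\eqref{eq:repr}. See \cite{KnS} for a survey.

We also use the weight $|p|^{-2}$, but we never have to show that the spaces we construct
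consist of polynomials. Only their dimensions matter, and these can be read off from a single
coefficient. Beyond orthogonal complements, the proof needs only the mean value property,
division by a linear factor in $H^2$, Cramer's rule, and the compactness of the set of
contractive matrices. The finer orthogonality relations and the sums of squares formula come
out as consequences (Remark \ref{rem:poly}). The sources of the individual ideas are listed at
the end of Section \ref{sec:main}. In Section \ref{sec:unitary} we recall when $K$ can be
taken unitary.

\section{Representations of minimal size and norm}\label{sec:main}

Let $p$ be non-constant, with $p(0,0)=1$. Its \emph{stability radius} $s(p)$ is the largest
$r>0$ such that $p$ does not vanish on $r\D^2$.

\begin{thm}[\cite{GKVW}]\label{main}
Every non-constant $p\in\C[z_1,z_2]$ with $p(0,0)=1$ has a representation \eqref{eq:repr}
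with $n=\deg p$ and $\|K\|=s(p)^{-1}$.
\end{thm}

The model for the proof is a classical argument in one variable (see, e.g.,
\cite[Section 3]{KnS}). Let $p$ be a stable polynomial of degree $k$, and let $\mathcal P_j$
be the space of polynomials of degree at most $j$, with the inner product given by the weight
$|p|^{-2}$ on $\T$. Then
$$\mathcal P_{k-1}\oplus\C\rp=\mathcal P_k=z\mathcal P_{k-1}\oplus\C p,$$
so an orthonormal basis of $\mathcal P_{k-1}$ gives two orthonormal bases of $\mathcal P_k$,
which are related by a unitary matrix. The lemma below does the same in two variables.

We will use the following observation twice.
\begin{itemize}
\item[($*$)] If a univariate polynomial $g$ of degree at most $k$ has no zeros in
$\overline{\D}$, then $t^k\overline{g(1/\bar t)}$ has degree exactly $k$, and all its zeros
lie in $\D$.
\end{itemize}

\begin{lem}\label{lem:U}
Let $p$ be stable, of bidegree $n$. Then there are a column $F$ of $|n|$ functions in
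$L^2(\T^2)$ and a unitary matrix $U$ of size $|n|+1$ such that
\begin{equation}\label{eq:U}
\bbm F\\ \rp\ebm=U\bbm Z_nF\\ p\ebm\qquad\text{a.e. on }\T^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma$ be normalized Lebesgue measure on $\T^2$, and let $H\subset L^2(\T^2)$ be the
Hardy space $H^2$ in the variable $z_1$. Consider the closed subspaces
$$M=\sum_{0\le j\le n_2}z_2^jH,\qquad S=\sum_{0\le j<n_2}z_2^jH.$$
From now on we give $L^2(\T^2)$ the equivalent inner product
$$\langle f,g\rangle=\int_{\T^2}\frac{f\bar g}{|p|^2}\,d\sigma .$$
Multiplication by $z_1$ or $z_2$ is still unitary. Since $|\rp|=|p|$ on $\T^2$, multiplication
by $p$ or $\rp$ maps $H$, with its usual norm, isometrically into $M$. Hence $pH$ and $\rp H$
are closed, $p$ and $\rp$ are unit vectors, and
$$pH\ominus z_1pH=\C p,\qquad \rp H\ominus z_1\rp H=\C\rp.$$

\emph{Step 1: $pH\perp z_2S$ and $\rp H\perp S$.} For $f\in S$ and $g\in H$ we have
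$$\langle z_2f,pg\rangle=\int_{\T^2}\bar g\,\frac{z_2f}{p}\,d\sigma,\qquad
\langle \rp g,f\rangle=\int_{\T^2}z_1^{n_1}g\,\frac{z_2^{n_2}\bar f}{p}\,d\sigma .$$
For fixed $z_1\in\T$, both $z_2f$ and $z_2^{n_2}\bar f$ are polynomials in $z_2\in\T$ without
constant term, and $1/p(z_1,\cdot)$ is analytic on $\overline{\D}$. So both integrals in
$z_2$ vanish.

\emph{Step 2: $M=pH\oplus z_2S$, and $N:=\rp H\oplus S$ has codimension $n_1$ in $M$.}
Taking the coefficient of $z_2^0$ identifies $M/z_2S$ with $H$. It sends $pH$ onto
$p(z_1,0)H$, which is all of $H$ because $p(z_1,0)$ has no zeros in $\overline{\D}$.
Taking the coefficient of $z_2^{n_2}$ identifies $M/S$ with $H$. It sends $\rp H$ onto $aH$,
where $a(z_1)=z_1^{n_1}\overline{p(1/\bar z_1,0)}$. By ($*$), $a$ has degree $n_1$ and all
its zeros lie in $\D$. Thus $aH$ consists of the functions in $H$ that vanish at these zeros,
with multiplicities, and has codimension $n_1$.

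\emph{Step 3: two splittings of $M\ominus z_1N$.} Put
$$X=M\ominus N,\qquad Y=S\ominus z_1S.$$
Then $\dim X=n_1$ by Step 2, and $\dim Y=n_2$ because $z_1H$ has codimension one in $H$.
All four summands in Step 2 are invariant under multiplication by $z_1$, so
$$N\ominus z_1N=Y\oplus\C\rp,\qquad M\ominus z_1M=z_2Y\oplus\C p.$$
Now compute $M\ominus z_1N$ from the chain $M\supset N\supset z_1N$, and again from the chain
$M\supset z_1M\supset z_1N$, in which $z_1M\ominus z_1N=z_1X$. The result is
\begin{equation}\label{eq:key}
X\oplus Y\oplus\C\rp\;=\;M\ominus z_1N\;=\;z_1X\oplus z_2Y\oplus\C p .
\end{equation}
Let $F$ list an orthonormal basis of $X$, followed by one of $Y$. By \eqref{eq:key}, the two
columns in \eqref{eq:U} are orthonormal bases of the same space, so they are related by a
unitary matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $p$ is stable. Take $F$ and $U=\bbm K&b\\ c&d\ebm$ from Lemma
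\ref{lem:U}, with $K$ of size $|n|$. As a corner of a unitary matrix, $K$ is a contraction.
We claim that $\Delta:=\det(I-KZ_n)$ equals $p$. Rewrite \eqref{eq:U} as
\begin{equation}\label{eq:system}
\bbm I-KZ_n&-b\\ cZ_n&d\ebm\bbm F\\ p\ebm=\bbm 0\\ \rp\ebm,
\end{equation}
and let $q$ be the determinant of the square matrix on the left. Its last column is constant,
so $q$ is a polynomial of total degree at most $|n|$. Cramer's rule for the last unknown gives
\begin{equation}\label{eq:cramer}
q\,p=\Delta\,\rp .
\end{equation}
This holds a.e.\ on $\T^2$, and therefore on all of $\C^2$, both sides being polynomials.

Fix $\zeta\in\T^2$ and restrict \eqref{eq:cramer} to the line $z=t\zeta$. By ($*$),
$$\rp(t\zeta)=\zeta_1^{n_1}\zeta_2^{n_2}\,t^{|n|}\,\overline{p(\zeta/\bar t)}$$
has $|n|$ zeros in $\D$, where $p(t\zeta)$ has none. Hence it divides $q(t\zeta)$, and by the
degree bound the quotient is a constant $\lambda$. Thus $\Delta(t\zeta)=\lambda p(t\zeta)$.
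Setting $t=0$ gives $\lambda=1$, and setting $t=1$ gives $\Delta(\zeta)=p(\zeta)$. So the
polynomials $\Delta$ and $p$ agree on $\T^2$, which proves the claim.

Now let $p$ be arbitrary. For $0<r<s(p)$, the polynomial $p(rz)$ is stable and has bidegree
$n$, so $p=\det(I-r^{-1}K_rZ_n)$ for some contraction $K_r$. Any limit point $K$ of
$r^{-1}K_r$ as $r\uparrow s(p)$ satisfies \eqref{eq:repr} and $\|K\|\le s(p)^{-1}$.
Conversely, $K\ne0$ because $p$ is non-constant, and $I-KZ_n$ is invertible on
$\|K\|^{-1}\D^2$. Hence $s(p)\ge\|K\|^{-1}$.
\end{proof}

Although $M$ is infinite-dimensional, the construction amounts to a finite computation, as we
can see after the fact.

\begin{rem}\label{rem:poly}
Let $p$ be stable, with $p(0,0)=1$, and let $\mathcal P_{j,k}$ be the space of polynomials of
bidegree at most $(j,k)$. Since $\Delta=p$, the first block row of \eqref{eq:system} gives
$F=\operatorname{adj}(I-KZ_n)\,b$. The $i$th row of the adjugate does not involve the $i$th
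column of $I-KZ_n$, so $X\subset\mathcal P_{n_1-1,n_2}$ and $Y\subset\mathcal P_{n_1,n_2-1}$.
As $X\perp S$ and $Y\perp z_1S$, a comparison of dimensions yields
$$X=\mathcal P_{n_1-1,n_2}\ominus\mathcal P_{n_1-1,n_2-1},\qquad
Y=\mathcal P_{n_1,n_2-1}\ominus z_1\mathcal P_{n_1-1,n_2-1}.$$
Thus $F$ can be found by the Gram--Schmidt process from finitely many Fourier coefficients of
$|p|^{-2}$, and then $K_{ij}=\langle F_i,(Z_nF)_j\rangle$. Moreover, \eqref{eq:U} now holds on
all of $\C^2$. Taking norms in it, we recover the sums of squares formula of \cite{CW,GW}:
$$|p|^2-|\rp|^2=(1-|z_1|^2)\sum_{i\le n_1}|F_i|^2+(1-|z_2|^2)\sum_{i>n_1}|F_i|^2 .$$
\end{rem}

\begin{ex}
Let $p=1-\alpha(z_1+z_2)$, where $\alpha=\rho/(1+\rho^2)$ and $0<\rho<1$. Integrating
$|p|^{-2}$ in $z_2$ gives $(1+\rho^2)|1-\rho z_1|^{-2}$, and symmetrically in $z_1$. By Remark
\ref{rem:poly}, we may take
$$F=\frac1{\sqrt{1+\rho^2}}\bbm z_2-\rho\\ 1-\rho z_1\ebm .$$
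Comparing coefficients in $F=KZ_{(1,1)}F+bp$, we find
$$K=\frac1{1+\rho^2}\bbm\rho&1\\ \rho^2&\rho\ebm,\qquad
b=\frac1{\sqrt{1+\rho^2}}\bbm-\rho\\ 1\ebm .$$
Indeed, $\|K\|=1$ and $\det(I-KZ_{(1,1)})=p$. The limit $r\uparrow s(p)=1/(2\alpha)$ in the
proof corresponds to $\rho\uparrow1$. It produces the matrix $\alpha\bbm1&1\\1&1\ebm$, which
has the optimal norm $2\alpha$.
\end{ex}

The work closest to ours is that of Geronimo, Iliev, and Knese \cite[Sections 3 and 4]{GIK}.
The spaces $M$ and $S$, the orthogonality in Step 1, and the subspaces $pH$ and $\rp H$ all
appear there, under a weaker hypothesis on $p$. They are used together with parametrized
Christoffel--Darboux kernels and residue computations to obtain relations between spaces of
polynomials. The spaces $X$ and $Y$, in the form given in Remark \ref{rem:poly}, are those of
\cite{GW,Kn08,Kn10}, and wandering subspaces such as $Y$ are central to \cite{BSV,BK}. So
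neither the matrix $K$ nor the relation \eqref{eq:U} is new. Our contribution is their direct
derivation in Steps 2 and 3.

Splitting a complement along two chains is the device behind the Berger--Coburn--Lebow model
for commuting isometries \cite{BCL}, which was applied to distinguished varieties in
\cite{BKS}. Identity \eqref{eq:cramer} is Kummert's expression of $\rp/p$ as a quotient of
determinants (see \cite[Section 2]{GKVW}). Restricting it to lines replaces the usual appeal
to coprimality in two variables. The final passage to the limit is taken from \cite{GKVW}.

\section{The unitary case}\label{sec:unitary}

For completeness we include the characterization of unitary representations from
\cite[Section 3]{GKVW}, together with its deduction from Theorem \ref{main} given there. See
also \cite[Section 10]{GIK}.

\begin{cor}
Let $p$ be non-constant and semi-stable, with $p(0,0)=1$. The matrix $K$ in \eqref{eq:repr}
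can be chosen unitary if and only if $\rp=\omega p$ for some $\omega\in\T$.
\end{cor}

\begin{proof}
If $K$ is unitary, then on $\T^2$, and hence everywhere,
$$\rp=\det Z_n\,\det(I-Z_n^*K^*)=\det(Z_n-K^*)=\det(-K^*)\,p.$$
Conversely, let $\rp=\omega p$, and take the contraction $K$ provided by Theorem \ref{main}.
The coefficient of $z_1^{n_1}z_2^{n_2}$ in $p$ equals both $\det(-K)$ and
$\overline{\rp(0,0)}=\bar\omega$. A contraction with unimodular determinant is unitary.
\end{proof}

\end{document}
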